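# Integral points of the non-split Cartan curve of level 11: an 11-adic proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Schoof and Tzanakis on the integral points of the non-split Cartan modular curve of level 11. Two 11-adic congruences and one Legendre symbol take the place of linear forms in elliptic logarithms.

## 1. Introduction.

This note concerns the elliptic curve
$$E:\quad Y^2+11Y=X^3+11X^2+33X,$$
labelled 121B1 by Cremona. It has good reduction away from 11, and $E(\mathbf Q)$ is infinite cyclic with generator $P=(0,0)$; see [6]. We give a short proof of the following result of Schoof and Tzanakis [14, Theorem 1.1].

**Theorem 1.1.** *The function $X/(XY-11)$ takes an integer value at exactly seven points of $E(\mathbf Q)$: the point at infinity, $(0,0)$, $(0,-11)$, $(-2,-5)$, $(-2,-6)$, $(-6,-2)$ and $(-11/4,-33/8)$.*

The curve $E$ is a model of the modular curve $X_{ns}(11)$ attached to the normalizer of a non-split Cartan subgroup of $\mathrm{GL}_2(\mathbf F_{11})$. A rational point of $X_{ns}(11)$ is called *integral* if its $j$-invariant lies in $\mathbf Z$. Our argument also gives the modular form of the statement [14, Theorem 1.2].

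**Theorem 1.2.** *The curve $X_{ns}(11)$ has exactly seven integral points.*

By an argument of Serre [15, Appendix], this solves the class number one problem for imaginary quadratic orders.

The proof in [14] uses David's lower bound for linear forms in elliptic logarithms to show that a solution $mP$ has $|m|<1.415\times10^{27}$. A continued fraction computation to 60 digits then reduces this bound. Bajolet, Bilu and Matschke [2] treat more general prime levels, by Baker's method and extensive computation. The proof below needs no transcendence theory, no height estimates and no computer. Apart from the description of $E(\mathbf Q)$, it uses only textbook facts. We express the problem as an equation $u_m^2=1$, where $u_m$ is built from division polynomials, and treat $m$ as an 11-adic variable. The seven known solutions account for all the 11-adic zeroes but one, and that one is excluded modulo 353.

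This is Skolem's method, which Kenku [10] and Baran [4] applied to Thue equations at levels 7 and 9. For an elliptic curve of rank one, the closest precedent is the quadratic Chabauty method for integral points, originating with Kim; see Balakrishnan and Besser [3]. Our argument can be viewed as an elementary version of it at a prime of additive reduction. The use of finite differences for the interpolation is taken from Poonen [13], and $p$-adic properties of division values were studied by Silverman [17]. Excluding a class of indices by a residue symbol is an old device, found for instance in Cohn [5]. Jaswal [9] uses eleventh power residue symbols on the same curve $E$ in work on level 121.

Section 2 introduces $u_m$ and establishes the two congruences. Theorem 1.1 is deduced in section 3, and Theorem 1.2 in section 4.

## 2. Two congruences.

Let $\psi_m\in\mathbf Z[X,Y]$ be the division polynomials of $E$, so that $\psi_1=1$, $\psi_2=2Y+11$ and $\psi_{-m}=-\psi_m$. Put $\phi_m=X\psi_m^2-\psi_{m+1}\psi_{m-1}$. We use the following standard facts, in which $m,n$ are non-zero integers and $Q$ is a point of infinite order; see [16, Exercise 3.7], [12, Appendix I] and [1].

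* **(D1)** We have $\psi_m(Q)\neq0$ and $X(nQ)-X(mQ)=\psi_{m+n}(Q)\psi_{m-n}(Q)/\big(\psi_m(Q)\psi_n(Q)\big)^2$. In particular $X(mQ)=\phi_m(Q)/\psi_m(Q)^2$.
* **(D2)** As functions on $E$, both $\phi_m$ and $\psi_m^2$ lie in $\mathbf Z[X]$, and $\phi_m$ is monic of degree $m^2$. They have no common zero modulo any prime of good reduction.
* **(D3)** We have $\phi_{mn}=\psi_n^{2m^2}\,\phi_m(\phi_n/\psi_n^2)$. Hence $\phi_{mn}\equiv\phi_n^{m^2}\pmod{\psi_n^2}$ in $\mathbf Z[X]$.

Put $d_m=\psi_m(P)/11^{\lfloor m^2/4\rfloor}$. Let $\epsilon_m=11$ for odd $m$ and $\epsilon_m=1$ for even $m$. For $m\ne0$ write $mP=(x_m,y_m)$. Since $x_1=0$ and $x_2=-2$, the cases $n=1,2$ of (D1) read
$$\epsilon_m\,d_{m+1}d_{m-1}=-x_md_m^2,\qquad\quad d_{m+2}d_{m-2}=-(x_m+2)\,d_m^2. \tag{1}$$
Define $u_0=1$ and
$$u_m=d_m^5\,(x_my_m-11)/\epsilon_m\qquad(m\neq0).$$
The group law and (1) give the following values. For the last column, note that $-mP=(x_m,-11-y_m)$ and $d_{-m}=-d_m$.

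| $m$ | $mP$ | $d_m$ | $u_m$ | $u_{-m}$ |
|---|---|---|---|---|
| 1 | $(0,0)$ | 1 | $-1$ | $1$ |
| 2 | $(-2,-5)$ | 1 | $-1$ | $-1$ |
| 3 | $(-11/4,-33/8)$ | 2 | $1$ | $-23$ |
| 4 | $(-6,-2)$ | 1 | $1$ | $-43$ |
| 5 | $(-44/9,-253/27)$ | 3 | $769$ | $67$ |
| 6 | $(-39/16,-405/64)$ | 4 | $4531$ | $-397$ |

**Proposition 2.1.** *For every $n\in\mathbf Z$ there are $A(n),B(n)\in\mathbf Z_{11}$ such that*
$$\begin{aligned}
u_{2n}^2-1&=11\,n^2(n+1)(n-1)(n-2)\,A(n), &\qquad A(n)&\equiv2 \pmod{11},\\
u_{2n-1}^2-1&=11\,n(n-1)(n-2)\,B(n), & B(n)&\equiv1-2n \pmod{11}.
\end{aligned}$$

We prepare the proof with a lemma. Let $\mathcal O=\mathbf Z_{11}[\pi]$, where $\pi^4=11$. For a sequence $a$ indexed by $\mathbf Z$, put $\Delta a(n)=a(n+1)-a(n)$. Let
$$R=\{a:\mathbf Z\to\mathcal O\ :\ \Delta^ka\equiv0\ (\mathrm{mod}\ \pi^k)\text{ for all }k\ge0\}.$$
This set is stable under shifts of the index. It is an $\mathcal O$-algebra, by the Leibniz rule
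$$\Delta^k(ab)(n)=\sum_{i=0}^k\binom ki\,\Delta^ia(n)\,\Delta^{k-i}b(n+i).$$
It also has the following property:
$$\text{if } a:\mathbf Z\to\mathcal O\text{ satisfies }\Delta a=\pi(ab+c)\text{ with }b,c\in R,\text{ then }a\in R. \tag{2}$$
Indeed, if $\pi^i$ divides $\Delta^ia$ for all $i\le k$, the Leibniz rule shows that $\pi^{k+1}$ divides $\Delta^{k+1}a=\pi\Delta^k(ab+c)$.

**Lemma 2.2.** *The ring $R$ contains*

*(a) the sequences*
$$\xi(n)=\frac{x_{2n-1}}{\pi^2},\qquad \eta(n)=\frac{y_{2n-1}}{\pi^3},\qquad \alpha(n)=\frac{\pi^2}{x_{2n}},\qquad \beta(n)=\frac{\pi y_{2n}}{x_{2n}^2},$$
*where we set $\alpha(0)=\beta(0)=0$;*

*(b) the sequence $e(n)=(-1)^{n-1}d_{2n-1}^5$.*

**Proof.** (a) The substitution $X=\pi^2X_1$, $Y=\pi^3Y_1$ gives the model
$$\mathcal E:\quad Y_1^2+\pi Y_1=X_1^3+\pi^2X_1^2+3X_1$$
over $\mathcal O$. Its reduction $Y_1^2=X_1^3+3X_1$ is smooth, and $P$ reduces to the point $(0,0)$, which has order 2. So translation by $2P$ is an automorphism $\tau$ of $\mathcal E$ that is the identity modulo $\pi$.

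Let $L$ be the local ring of the scheme $\mathcal E$ at the reduction of a point $Q\in\mathcal E(\mathcal O)$. The $\mathcal O$-linear operator $f\mapsto f\circ\tau-f$ maps $L$ into $\pi L$, so its $k$-th power maps $L$ into $\pi^kL$. Therefore the sequence $n\mapsto f(Q+2nP)$ lies in $R$ for every $f\in L$.

Taking $Q=-P$ and $f=X_1,Y_1$ gives $\xi$ and $\eta$. Now let $Q$ be the point at infinity. Then $z=X_1/Y_1$ and $w=1/Y_1$ lie in the maximal ideal of $L$, and
$$w\,(1+\pi w-\pi^2z^2-3zw)=z^3.$$
Hence $1/X_1=w/z$ and $Y_1/X_1^2=w/z^2$ lie in $L$ and vanish at $Q$. They give $\alpha$ and $\beta$.

(b) Put $q(n)=e(n+1)/e(n)$. We have $e(0)=e(1)=1$, so $q(0)=1$. By the second formula in (1),
$$\frac{q(n+1)}{q(n)}=\big(-2-\pi^2\xi(n+1)\big)^5=1+\pi^2b(n)$$
for some $b\in R$, because $(-2)^5=1-3\pi^4$. So $q$ takes its values in the group $1+\pi^2\mathcal O$, and hence so does $e$. Writing $q=1+\pi a$, we get
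$$\Delta a=\pi b\,(1+\pi a),\qquad \Delta e=\pi a e.$$
By (2), the first equation gives $a\in R$, and the second then gives $e\in R$. ∎

**Proof of Proposition 2.1.** The definition of $u_m$ gives
$$u_{2n-1}^2=e(n)^2\big(1-\pi\xi(n)\eta(n)\big)^2. \tag{3}$$
For even indices put $\rho(n)=e(n)e(n+1)$. Then $\rho(0)=1$, and (1) shows that $\rho(n)=(x_{2n}d_{2n}^2)^5$ for $n\neq0$. On $E$ we have
$$\frac{(XY-11)^2}{X^5}=1+\frac{11}X+\frac{33}{X^2}-\frac{11Y}{X^3}-\frac{22Y}{X^4}+\frac{121}{X^5}.$$
So for all $n$, including $n=0$,
$$u_{2n}^2=\rho(n)\big(1+\alpha(n)\gamma(n)\big),\qquad\text{where }\ \gamma=\pi^2+3\alpha-\pi\beta-2\pi^{-1}\alpha\beta+\pi^{-2}\alpha^4. \tag{4}$$
By Lemma 2.2, the sequence $u_{2n-1}^2$ lies in $R$ and the sequence $u_{2n}^2$ lies in $\pi^{-2}R$.

*Interpolation.* Normalize the valuation by $v(11)=1$. For $a\in\pi^{-2}R$ put
$$a^*(T)=\sum_{k\ge0}c_k\,T(T-1)\cdots(T-k+1),\qquad c_k=\frac{\Delta^ka(0)}{k!}.$$
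We have
$$v(c_k)\ \ge\ \frac{k-2}4-v(k!), \tag{5}$$
where $v(k!)=0$ for $k\le10$ and $v(k!)\le k/10$ for all $k$. So $a^*$ is a *restricted* power series, meaning that its coefficients tend to $0$. The shift operator is $1+\Delta$, and $\Delta^ka$ tends to $0$ uniformly on $\mathbf Z$. Hence the binomial expansion of $(1+\Delta)^na$ is valid for negative $n$ as well, and $a^*(n)=a(n)$ for all $n\in\mathbf Z$. A restricted series is determined by its values on $\mathbf Z$. Therefore polynomial identities between sequences carry over to their series, and an even sequence has an even series.

Now let $a(n)$ be either $u_{2n}^2-1$ or $u_{2n-1}^2-1$. The table gives $a(0)=a(1)=a(2)=0$, so $c_0=c_1=c_2=0$. The $c_k$ are rational numbers, so (5) implies that $v(c_k)\ge1$ for $k\ge3$ and $v(c_k)\ge2$ for $k\ge7$. In the odd case $a$ lies in $R$, so that $v(c_k)\ge2$ for $k=5,6$ as well. We conclude that
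$$u_{2n}^2-1=11F(n),\qquad u_{2n-1}^2-1=11G(n),$$
where $F$ and $G$ are restricted series over $\mathbf Z_{11}$ whose reductions modulo 11 have degrees at most 6 and 4 respectively.

*Removing the known zeroes.* By the table, $F$ vanishes at $-1,0,1,2$ and $G$ vanishes at $0,1,2$. Moreover $T^2$ divides $F$. To see this, note that the sequences $\alpha$ and $\rho-1$ are even and vanish at $0$. So $T^2$ divides $\alpha^*$ and $\rho^*-1$, while (4) gives $11F=\rho^*(1+\alpha^*\gamma^*)-1$.

If a restricted series over $\mathbf Z_{11}$ vanishes at $c\in\mathbf Z_{11}$, its quotient by $T-c$ is again a restricted series over $\mathbf Z_{11}$. Thus
$$F=T^2(T+1)(T-1)(T-2)\,A,\qquad G=T(T-1)(T-2)\,B,$$
where $A$ and $B$ are restricted series over $\mathbf Z_{11}$ whose reductions modulo 11 have degree at most 1. Two values determine each reduction. Modulo 11 we find
$$A(-2)=\frac{43^2-1}{11\cdot(-48)}=-\frac72\equiv2,\qquad A(-3)=\frac{397^2-1}{11\cdot(-360)}=-\frac{199}5\equiv2,$$
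$$B(-1)=\frac{23^2-1}{11\cdot(-6)}=-8\equiv3,\qquad B(-2)=\frac{67^2-1}{11\cdot(-24)}=-17\equiv5.$$
Hence $A\equiv2$ and $B\equiv1-2T$. ∎

**Remark.** The entries $u_5$ and $u_6$ were not used, and they provide a check. They give $B(3)=8960\equiv-5$ and $A(3)=77765/3\equiv2$ modulo 11, as predicted.

## 3. The proof.

For $m\ne0$ put $r_m=x_md_m^2$ and $s_m=y_md_m^3$. Then
$$s_m^2+11d_m^3s_m=r_m^3+11r_m^2d_m^2+33r_md_m^4,\qquad \epsilon_mu_m=r_ms_m-11d_m^5. \tag{6}$$
Up to powers of 11, the numbers $d_m$ and $r_m$ are $\psi_m(P)$ and $\phi_m(P)$. So they lie in $\mathbf Z[1/11]$, and by (6) so do $s_m$ and $u_m$.

**Lemma 3.1.** *Let $m\neq0$. Then $u_m$ is an integer prime to 11, and no prime divisor of $u_m$ divides $r_md_m$.*

**Proof.** Proposition 2.1 shows that $u_m$ is an 11-adic unit, which gives the first assertion. Let $l$ be a prime dividing $u_m$, so that $r_ms_m\equiv11d_m^5\pmod l$. If $l$ divides $r_m$, it therefore divides $d_m$. If $l$ divides $d_m$, then (6) gives $r_m^5\equiv(r_ms_m)^2\equiv0\pmod l$, so it divides $r_m$. By (D2) it cannot divide both. ∎

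**Lemma 3.2.** *We have $u_m=\pm1$ if and only if $-2\le m\le4$.*

**Proof.** These seven values of $m$ are solutions, by the table. By Proposition 2.1, any other solution has the form $m=11k$ with $k$ odd. Suppose that such a solution exists.

From (1) we get the recurrence $d_{i+2}d_{i-2}=\epsilon_id_{i+1}d_{i-1}-2d_i^2$. It continues the table with
$$d_7,\dots,d_{12}\ =\ 13,\ \ 7,\ -10,\ -57,\ -353,\ -424.$$
We work modulo the prime 353. We have
$$r_{11}=-11\,d_{10}d_{12}\equiv-39\equiv62^2 .$$
Since $353\equiv1\pmod 8$, quadratic reciprocity gives
$$\left(\frac{\pm62}{353}\right)=\left(\frac{31}{353}\right)=\left(\frac{12}{31}\right)=-1.$$
So $r_{11}$ has non-trivial class in the group $H=\mathbf F_{353}^*/(\mathbf F_{353}^*)^4$.

For odd $i$ we have $\phi_i(P)=11^{(i^2-1)/2}r_i$, and the exponent is divisible by 4. By (D3) we have $\phi_m(P)\equiv\phi_{11}(P)^{k^2}$, and $k^2-1$ is divisible by 4. Hence $r_m$ is a unit modulo 353 and has the same class in $H$ as $r_{11}$.

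On the other hand, $11P$ reduces to the point at infinity modulo 353, and hence so does $mP$. Thus $d_m\equiv0$, and (6) together with $u_m^2=1$ yields
$$r_m^5\equiv(r_ms_m)^2\equiv11^2\equiv94^4,$$
because $94^2=11+25\cdot353$. So $r_m$ has trivial class in $H$, a contradiction. ∎

**Proof of Theorem 1.1.** The function $X/(XY-11)$ vanishes at infinity. Every other rational point is $mP$ for some $m\ne0$, and there its value is
$$\frac{x_m}{x_my_m-11}=\frac{r_md_m^3}{\epsilon_mu_m}.$$
If this is an integer, Lemma 3.1 forces $u_m=\pm1$, and Lemma 3.2 gives $-2\le m\le4$. Conversely, the points $mP$ with $m=-2,-1,\dots,4$ are the seven points of the theorem, and the function takes the values $-2,\,0,\,0,\,0,\,2,\,-8,\,-6$ at them. ∎

## 4. The modular curve.

To pass to Theorem 1.2 we need three known facts about $X_{ns}(11)$. None of them was used above.

* There is an isomorphism $X_{ns}(11)\cong E$ over $\mathbf Q$ that takes the cusps to the five zeroes of $XY-11$ (Ligozat [11], Halberstadt [8]). These are the points $(\theta,11/\theta)$, where $\theta$ is a root of $X^5+11X^4+33X^3-121X-121$.
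* The curve $X_{ns}(11)$ has a smooth proper model over $\mathbf Z[1/11]$ on which $j$ extends to a morphism to $\mathbf P^1$ (Deligne and Rapoport [7]). Such a model is unique in genus one, so it is the Weierstrass model of $E$.
* An imaginary quadratic order of class number one in which 11 is inert gives an integral point of $X_{ns}(11)$, whose $j$-invariant is that of the order (Serre [15, Appendix]).

**Proof of Theorem 1.2.** Let $m<-2$ or $m>4$. By Lemmas 3.1 and 3.2, some prime $l\ne11$ divides $u_m$ but not $d_m$. Modulo $l$, the point $mP$ is then an affine point with $xy=11$. Its first coordinate is a root modulo $l$ of the monic quintic above, so $mP$ has the same reduction as a cusp at a prime over $l$. Hence $j(mP)$ reduces to $\infty$ and is not an integer. This leaves at most seven integral points. The orders of discriminant $-3$, $-4$, $-12$, $-16$, $-27$, $-67$ and $-163$ provide seven, with distinct $j$-invariants. ∎
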